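\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\title{Self-similar blow-up solutions for the EDQNM closure\\ of three-dimensional turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inviscid eddy-damped quasi-normal Markovian (EDQNM) equation for the energy spectrum of isotropic turbulence in three dimensions. Simulations indicate that the enstrophy blows up in finite time through a self-similar solution of the second kind, which leaves behind a spectrum $k^{-\tau}$ steeper than Kolmogorov's $k^{-5/3}$. We prove that such a solution exists. We also show that every self-similar profile has $\tau\geq(3+8\sqrt{30})/21=2.229\ldots$
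\end{abstract}

\tableofcontents

\section{Introduction}

The inviscid EDQNM equation \cite{Ors,Les} for the energy spectrum $E(k,t)$ of a homogeneous isotropic flow is
\begin{equation}\label{edqnm}
\partial_tE(k)=\iint\theta_{kpq}\,\frac{c_kc_p+c_q^3}{q}\,E(q)\bigl(k^2E(p)-p^2E(k)\bigr)\de p\de q .
\end{equation}
The integral runs over all $p,q$ such that $k,p,q$ are the sides of a triangle (a \emph{triad}), and $c_k,c_p,c_q$ are the cosines of the opposite angles. We use the standard relaxation time \cite{PLAB,AL},
\begin{equation}\label{damping}
\theta_{kpq}=\frac1{\mu_k+\mu_p+\mu_q},\qquad \mu_k=\Bigl(\int_0^kq^2E(q)\de q\Bigr)^{1/2}.
\end{equation}
The model constant usually placed in front of $\mu_k$ has been removed by rescaling time. The equation formally conserves the energy $\int E\de k$. It is expected that the enstrophy $\int k^2E\de k$ becomes infinite at a finite time $T$, and that Kolmogorov's spectrum $k^{-5/3}$ is established afterwards \cite{AL,Les}.

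Bos, Connaughton and Godeferd \cite{BCG} studied numerically the stage before $T$. They found a self-similar front which leaves behind a spectrum $k^{-\tau}$ with $\tau$ close to $1.9$ rather than $5/3$. An anomaly of this kind had been seen in magnetohydrodynamic wave turbulence \cite{GNNP} and in Leith's diffusion model \cite{CN}. In Leith's model the profile solves an ordinary differential equation, and its existence can be decided in a phase plane \cite{GNMSC,TNGM}. For the integral equations of turbulence theory the evidence has been numerical; see \cite{SGMN,EV} for the case of the wave kinetic equation. For \eqref{edqnm} we know of no earlier proof either that a self-similar blow-up solution exists or that its exponent differs from $5/3$.

In this paper we prove both statements for the full equation \eqref{edqnm}--\eqref{damping}.

\subsection{Self-similar solutions}

Let $|\triangle|$ be the area of the triad and $U(k)=E(k)/k^2$. By the laws of sines and cosines, \eqref{edqnm} can be written as
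\begin{equation}\label{sym}
\partial_tE(k)=\iint\theta_{kpq}\frac{2|\triangle|^2}{kpq}\,\Pi_q\,U(q)\bigl(U(p)-U(k)\bigr)\de p\de q ,
\end{equation}
where $\Pi_q=(k^2-q^2)(p^2-q^2)+k^2p^2$. We write $\Pi_p$ for the same expression with $p$ and $q$ exchanged. We look for solutions with finite enstrophy of the form
\begin{equation}\label{ansatz}
E(k,t)=\frac{4}{\gamma^2(T-t)^2k^3}\,u\bigl(\ln k+b\ln(T-t)\bigr),\qquad\int_\R u(z)\de z=1,
\end{equation}
with $\gamma,b>0$. We set
\begin{equation}\label{param}
v=\frac{b\gamma}2,\qquad \beta=\frac\gamma v=\frac2b,\qquad \tau=3-\beta .
\end{equation}
If $u(z)$ behaves like $e^{\beta z}$ as $z\to-\infty$, then $E(k,t)$ tends to a multiple of $k^{-\tau}$ as $t\to T$. The energy is infinite when $\tau\geq1$, so its conservation does not determine $b$. Kolmogorov's exponent corresponds to $b=3/2$.

We describe a triad by its sides $e^y,e^z,e^{z+h}$, where
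\[
\rho=e^{y-z},\qquad s=e^{2h}=1+2\rho\xi+\rho^2,\qquad \xi\in(-1,1).
\]
Throughout the paper we use the notation
\begin{gather*}
\mu(z)=\Bigl(\int_{-\infty}^zu\Bigr)^{1/2},\qquad \theta=\frac1{\mu(y)+\mu(z)+\mu(z+h)},\qquad \de m=\frac{1-\xi^2}2\de\xi,\\
B=1+\frac{(1-\rho^2)(s-\rho^2)}s,\qquad \widetilde B=2\rho^2-1+\frac{1-\rho^2}s .
\end{gather*}
Insert \eqref{ansatz} in \eqref{sym} and symmetrize the gain term in $p,q$. This gives
\begin{equation}\label{strong}
\gamma u-vu'=Q:=G-Du,
\end{equation}
with
\begin{equation}\label{GD}
\begin{split}
G(z)&=\int_\R\frac{u(y)}{\rho^2}\int_{\{s>\rho^2\}}\theta\,\frac{(s-\rho^2)^2+s+\rho^2}{s^{7/2}}\,u(z+h)\de m\de y,\\
D(z)&=\int_\R\frac{u(y)}{\rho^2}\int\theta B\de m\de y .
\end{split}
\end{equation}
For infinite energy $G$ and $Du$ diverge separately, so we pass to a weak form. We multiply \eqref{sym} by $k^2\phi(\ln k)$, exchange $k$ and $p$ in the loss term, and symmetrize in $p,q$. Then $\int Q\phi=\iint_{y<z}u(y)u(z)K\phi(y,z)\de y\de z$, where
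\begin{equation}\label{K}
K\phi(y,z)=\frac1{\rho^2}\int\theta\Bigl\{B\bigl[s\phi(z+h)-\phi(z)\bigr]+\widetilde B\bigl[s\phi(z+h)-\rho^2\phi(y)\bigr]\Bigr\}\de m .
\end{equation}
Finally we put
\[
\cL\phi(z)=\int_{-\infty}^zu(y)K\phi(y,z)\de y-\gamma\phi(z)-v\phi'(z).
\]

\begin{definition}\label{def}
A \emph{profile} with parameters $\gamma,v>0$ is a continuous probability density $u$ such that $\mu>0$ on $\R$, $u(z)\to0$ as $z\to+\infty$, and
\begin{equation}\label{weak}
\int_\R u\,\cL\phi\de z=0\qquad\text{for all }\phi\in C^3_c(\R).
\end{equation}
\end{definition}

The integrals over $y$ and $z$ in \eqref{weak} converge absolutely, by Lemma~\ref{lem:K}(iv).

\subsection{The eigenvalue problem}

Equation \eqref{strong} describes a travelling wave in the variable $\ln k$, with unknown speed $v$ and growth rate $\gamma$. We first explain informally what restricts these parameters. Far to the right of the bulk of $u$, the dominant triads are those with $\rho\ll1$. They act as a diffusion in $z$, whose strength does not decay as $z\to\infty$. The resulting linear equation has the solution $e^{-rz}$ when $r$ is a root of
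\begin{equation}\label{P}
P(r)=\Theta\Lambda(r)-\gamma-vr,\qquad \Lambda(r)=\tfrac2{15}(r^2+5r+10),\qquad \Theta=2-4\ln\tfrac32>0 .
\end{equation}
We will see that $\gamma\leq\frac89\Theta$, which is less than the growth rate $\Theta\Lambda(0)=\frac43\Theta$ ahead of the wave. The wave therefore invades an unstable state, as in the Fisher--KPP equation, and positivity forces a minimal speed. In Theorem~\ref{thm:bound} we prove that, for every profile, $P$ has roots $0<r_-\leq r_+$ and
\[
b\geq\frac32+\sqrt{\frac65},\qquad \tau\geq\frac{3+8\sqrt{30}}{21}=2.229\ldots
\]
Thus neither $5/3$ nor $1.9$ is the exponent of a profile. This does not contradict the computations in \cite{BCG}, which cover a finite range of wavenumbers.

Among waves invading an unstable state, localized initial data are expected to select one which decays at the larger rate $r_+$; see \cite{vS}. Our main result, Theorem~\ref{thm:main}, gives a profile with this fast decay, whose spectrum converges to a positive multiple of $k^{-\tau}$ as $t\to T$. We do not prove that the profile is unique or that it attracts other solutions, and we do not determine the exact value of $\tau$.

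The main difficulty is that $\theta$ depends on the solution. Its variation across a thin triad produces a term of size $u^2/\mu$, which the enstrophy does not control. In upper bounds this term has a good sign. For lower bounds we control it through the dissipation in a weighted $L^2$ estimate.

Several ingredients are classical. The formal expansion of thin triads is found in \cite{Kra,LS}, and for constant $\theta$ the enstrophy balance goes back to \cite{PR}. Constructing a travelling wave on bounded intervals, with the speed as an unknown, is the method of \cite{BNS,BNPR}. Testing with positive and negative powers of the solution is the device of Moser \cite{Mos}.

Section~\ref{sec:est} contains the estimates on the transfer term. The bound on the exponent is proved in Section~\ref{sec:bound}, and existence in Section~\ref{sec:exist}. An elementary Poincar\'e inequality is deferred to the appendix.

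\section{Estimates on the transfer term}\label{sec:est}

In this section $u$ is a locally bounded probability density. We allow a cutoff $L\leq\infty$: this means that $u=0$ on $(L,\infty)$ and that $\theta$ is replaced by $0$ when $z+h>L$. The cutoff is symmetric in the three sides, so the passage from \eqref{GD} to \eqref{K} remains valid, with $Q\phi$ integrated over $z\le L$. In all cases \emph{$\theta$ is nonincreasing in $\xi$}. Moreover $\theta\leq1/\mu(y)$, and $\theta\geq1/3$ if $z+h\leq L$. We will often use
\begin{equation}\label{elem}
\int_{-\infty}^z\frac u\mu=2\mu(z),\qquad s\geq\max\{1,\rho^2\}(1-\xi^2).
\end{equation}

\subsection{The weak form}

Let $y<z\leq L$ with $\mu(z)>0$. We set
\[
\theta_0=\frac1{\mu(y)+2\mu(z)},\qquad g=\frac1\rho\int_{-1}^1|\theta-\theta_0|\de\xi,\qquad R(z)=\int_{-\infty}^zu(y)(\rho\theta_0+g)\de y .
\]
Then $\theta\leq2\theta_0$, and integration in the variable $\mu$ gives
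\begin{equation}\label{Theta}
\int_{-\infty}^zu(y)\theta_0\de y=\Theta\mu(z),\qquad \int_{-\infty}^zu\mu=\tfrac23\mu(z)^3 .
\end{equation}
We measure the local size of $u$ by
\[
M(z)=\int_\R e^{-|z-y|}u(y)\de y,\qquad u^*(z)=\sup_{0<t\leq1}\frac1{2t}\int_{z-t}^{z+t}u .
\]
Note that $M\leq1$, $\int M=2$ and $|M'|\leq M$. If $z\leq L-1$, then $|\theta-\theta_0|\leq\mu(z)^{-3}|\int_z^{z+h}u|$. Hence, for such $z$,
\begin{equation}\label{g}
g\leq\frac{2}{\rho\,\mu(z)^3}\int_{z-2\rho}^{z+2\rho}u\quad\text{if }\rho\leq\tfrac12,\qquad\text{and}\qquad R(z)\leq C\,\frac{M(z)+u^*(z)}{\mu(z)} .
\end{equation}
We write $\|\phi\|_z$ for the norm of $\phi$ in $C^3((-\infty,z+1])$, and
\[
\cA\phi=\tfrac2{15}(\phi''+5\phi'+10\phi).
\]

\begin{lemma}[Bounds on $K$]\label{lem:K}
The following estimates hold, with $C$ absolute and $C_r$ depending only on $r$.
\begin{enumerate}
\item[(i)] $|K\phi-\theta_0\cA\phi(z)|\leq C(\rho\theta_0+g)\|\phi\|_z$.
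\item[(ii)] If $\phi\geq0$, then
\[
K\phi\leq\tfrac43\theta_0\phi(z)+C\theta_0\|\phi'\|_{C^1((-\infty,z+1])}+Cg\max\{-\phi'(z),0\}.
\]
\item[(iii)] If $\phi(z)=e^{rz}$ with $r>0$, and $\mu(z-1)>0$, then
\[
K\phi\leq\theta_0e^{rz}\Bigl(\Lambda(r)\frac{\mu(z)}{\mu(z-1)}+C_r\rho\Bigr).
\]
\item[(iv)] If $\phi$ is supported in $[a-1,a+1]$ and $a\leq L-3$, then
\[
|K\phi|\leq C\|\phi\|_{C^3}\Bigl(\theta_0e^{a-z}\mathbf 1_{\{z\geq a-2\}}+\mu(z)^{-3}u^*(z)\mathbf 1_{\{|z-a|\leq2\}}\Bigr).
\]
\item[(v)] If $\phi\geq0$ and $\phi(z)=0$, then $K\phi\geq-C\theta_0\phi(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=(B+\widetilde B)s=(1+\rho^2)s+(1-\rho^2)^2\geq0$. Rearranging \eqref{K} gives
\begin{equation}\label{dec}
K\phi=\phi(z)K1+\frac1{\rho^2}\int\theta V\bigl(\phi(z+h)-\phi(z)\bigr)\de m+\bigl(\phi(z)-\phi(y)\bigr)\int\theta\widetilde B\de m,
\end{equation}
where
\[
K1=2(\rho+\rho^{-1})\int\theta\,(\xi-\xi_0)\de m,\qquad \xi_0=-\frac\rho{1+\rho^2}.
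\]

\medskip\noindent\textit{Step 1: production of enstrophy.}
Since $\int\de m=\frac23$ and $\int\xi\de m=0$, replacing $\theta$ by $\theta_0$ in $K1$ gives $\frac43\theta_0$. Hence $|K1-\frac43\theta_0|\leq Cg$. We claim that
\begin{equation}\label{K1}
K1\leq\tfrac43\theta_0 .
\end{equation}
We have $\theta=\theta_0$ at $\xi_1=-\rho/2$, and $\xi_1\geq\xi_0$. For $\xi>\xi_1$ the product $(\theta-\theta_0)(\xi-\xi_0)$ is nonpositive. For $\xi<\xi_1$ it is at most $(\theta|_{\xi=\xi_0}-\theta_0)(\xi-\xi_0)$, where the first factor is a nonnegative constant. Now $\xi_0\geq-\frac12$ and $\xi_1-\xi_0\leq\frac12\rho(1-\rho^2)\leq\frac15$. Therefore
\[
\int_{-1}^{\xi_1}(\xi-\xi_0)\de m\leq\int_{-1}^{-1/2}\bigl(\xi+\tfrac12\bigr)\de m+\frac{(\xi_1-\xi_0)^2}4\leq-\frac7{384}+\frac1{100}<0 .
\]
This proves \eqref{K1}.

\medskip\noindent\textit{Step 2: the other terms.}
For $\rho\leq\frac12$ we have
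\[
h=\rho\xi+\rho^2(\tfrac12-\xi^2)+O(\rho^3),\qquad V=2+2\rho\xi+O(\rho^2),\qquad \widetilde B=O(\rho).
\]
For $\rho\geq\frac12$ we use $s\geq1-\xi^2$. Since $\int\xi^2\de m=\frac2{15}$, we find for all $\rho\leq1$
\begin{equation}\label{mom}
\begin{gathered}
\int Vh\de m=\tfrac23\rho^2+O(\rho^3),\qquad \frac12\int Vh^2\de m=\tfrac2{15}\rho^2+O(\rho^3),\\
(1-\xi^2)|h|^j\leq C\rho^j\quad(j=1,2,3),\qquad (1-\xi^2)|\widetilde B|\leq C\rho .
\end{gathered}
\end{equation}
Taylor's formula in \eqref{dec} now gives (i).

For (ii) we use \eqref{K1} in the first term of \eqref{dec}. In the second term we expand $\phi$ to first order and use $(\theta-\theta_0)h\leq0$. In the third we use $\rho(z-y)\leq1$.

For (iii) it is enough, by (ii), to consider $\rho\leq\frac12$. We write $e^{rh}-1=rh+(e^{rh}-1-rh)$. In the first summand we use $\theta h\leq\theta_0h$. The second is nonnegative, and there we use $\theta\leq\theta_0\mu(z)/\mu(z-1)$.

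In (iv), $K\phi$ vanishes for $z<a-2$, because $h\leq\ln2$. For $|z-a|\leq2$ we apply (i) and \eqref{g}. Let $z>a+2$. The last term of \eqref{dec} vanishes unless $\rho\leq e^{a+1-z}$. The integrand of the second vanishes unless $s\leq e^{2(a+1-z)}$, which forces $\rho>\frac12$ and $1-\xi^2\leq e^{2(a+1-z)}$. This gives (iv).

Finally, (v) follows at once from \eqref{dec} and \eqref{mom}.
\end{proof}

By (i) and \eqref{Theta},
\begin{equation}\label{diff}
\bigl|\cL\phi-(\Theta\mu\cA\phi-\gamma\phi-v\phi')\bigr|(z)\leq CR(z)\|\phi\|_z .
\end{equation}
We will apply this to positive functions with a slowly varying logarithmic derivative $\omega=\phi'/\phi$, for which
\begin{equation}\label{wkb}
\cA\phi=\bigl(\Lambda(\omega)+\tfrac2{15}\omega'\bigr)\phi .
\end{equation}

\subsection{Thin triads in the strong form}

We now assume that $L<\infty$, that $u$ is bounded and supported in $[-L,L]$, and that $u^{-1/2}$ is integrable on this interval. All the integrals below then converge. Put
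\[
z'=z+h,\qquad \varrho=e^{y-(z+z')/2}.
\]
We call a triad \emph{thin} if $\varrho<\varrho_0$, where $\varrho_0\leq\frac1{10}$ is an absolute constant fixed in Lemma~\ref{lem:pair}. Thin triads have $\rho\leq2\varrho_0$ and $|h|<\varrho$. All other triads have $\rho\geq\varrho_0/2$. We split \eqref{GD} accordingly:
\[
Q=Q_{\rm thin}+G_0-D_0u .
\]

In $G_0$ the quantities $\rho$ and $\sqrt s$ are comparable and bounded below, $(s-\rho^2)^2\leq Cs$, and $\de\xi=s\rho^{-1}\de h$. Also $y<z'$. In $D_0$ we have $(1-\xi^2)|B|\leq C(1+\rho)$. Using \eqref{elem} we obtain
\begin{equation}\label{loc}
\begin{gathered}
0\leq G_0(z)\leq C\int_\R e^{-6|z-z'|}\mu(z')u(z')\de z'\leq C,\\
|D_0(z)|\leq\bar D(z):=C\int_\R e^{-|z-y|}\mu'(y)\de y .
\end{gathered}
\end{equation}
Both $\sup\bar D$ and $\int\bar D$ are bounded by an absolute constant $C_0$.

We also need a lower bound. If $\int_{-Y}^Yu\geq\frac12$ and $Y\leq L$, then
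\begin{equation}\label{back}
G_0(z)\geq c_Ye^{7z}\qquad\text{for }z\leq-Y .
\end{equation}
To see this, keep only the triads with $y,z'\in[-Y,Y]$ and $0<z'-y<\e:=e^{z-Y}/8$. They have $\rho\geq1$ and $|\xi|\leq\frac12$, so they contribute at least $c_Ye^{6z}\iint u(y)u(z')\de y\de z'$. Now divide $[-Y,Y]$ into at most $C_Y/\e$ intervals of length at most $\e$. By the Cauchy--Schwarz inequality, the double integral is at least $c_Y\e$.

Let $W>0$ be a weight such that $\ln W$ is Lipschitz. For $z\neq z'$ we write
\[
f_1=u(z),\qquad f_2=u(z'),\qquad \overline W=\sqrt{W(z)W(z')},\qquad \frac{W(z')}{W(z)}=e^{\omega h}.
\]

\begin{lemma}[Testing with powers of $u$]\label{lem:pair}
For $n\in\{2,\frac12\}$ we have
\begin{equation}\label{pair}
\int_{-L}^LWu^{n-1}Q_{\rm thin}\de z=\frac12\iiint_{\{\text{thin},\ z,z'\leq L\}}u(y)\,S\,\overline W H_n\de y\de z\de z' .
\end{equation}
Here $0\leq S\leq C\varrho^{-3}/\mu(y)$, and $S\geq c\varrho^{-3}$ if $|h|\leq\varrho/2$. If $|\omega|\leq\alpha$, then
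\begin{equation}\label{H}
H_2\leq-c_\alpha(f_1-f_2)^2+C_\alpha\varrho^2f_1f_2,\qquad H_{1/2}\geq-C_\alpha\varrho^2\bigl(\sqrt{f_1}+\sqrt{f_2}\bigr).
\end{equation}
Moreover, if $\varrho_0$ is small enough, then $H_{1/2}\geq0$ whenever $-\frac12\leq\omega\leq1$.
\end{lemma}

\begin{proof}
Let $k=e^z$, $p=e^{z'}$ and $q=e^y$. From \eqref{sym},
\[
Q_{\rm thin}(z)=\iint u(y)\,S\Bigl[\Bigl(1+\frac{\Pi_p}{\Pi_q}\Bigr)e^{-7h/2}f_2-e^{3h/2}f_1\Bigr]\de z'\de y,\qquad S=\frac{2\theta|\triangle|^2\Pi_q}{(kp)^{3/2}q^5}.
\]
The factor $S$ is symmetric in $z,z'$. To evaluate the coefficients we may scale to $kp=1$, so that $q=\varrho$. Then
\[
\Pi_q=2+O(\varrho^2),\qquad \Pi_p=e^{2h}-1+\varrho^2+O(\varrho^3).
\]
Heron's formula $16|\triangle|^2=((k+p)^2-q^2)(q^2-(p-k)^2)$ gives the bounds on $S$. Symmetrizing in $z,z'$ we get \eqref{pair} with
\[
H_n=f_1^{n-1}(X_1f_2-Y_1f_1)+f_2^{n-1}(X_2f_1-Y_2f_2),
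\]
where
\[
\ln X_{1,2}=\mp\frac{5+\omega}2h+\frac{h^2+\varrho^2}2+O(\varrho^3),\qquad \ln Y_{1,2}=\pm\frac{3-\omega}2h .
\]
By symmetry we may assume $f_1\geq f_2$.

For $n=2$,
\[
H_2=-\bigl(\sqrt{Y_1}\,(f_1-f_2)+(\sqrt{Y_1}-\sqrt{Y_2})f_2\bigr)^2+(X_1+X_2-2)f_1f_2 .
\]
Since $f_2^2\leq f_1f_2$, this gives the first inequality in \eqref{H}.

For $n=\frac12$, put $t_i=\sqrt{f_i}$. Then
\[
H_{1/2}=(X_1+X_2-Y_1-Y_2)t_1+(2X_1-X_2-Y_2)(t_2-t_1)+\Bigl(\frac{X_1}{t_1}+\frac{X_2}{t_2}\Bigr)(t_2-t_1)^2 .
\]
The first coefficient is $\varrho^2+(5+4\omega)h^2+O(\varrho^3)$. The second is $-(6+2\omega)h+O(\varrho^2)$. The third is at least $(X_1+X_2)/t_1$. Minimizing over $t_2-t_1$ we obtain
\[
H_{1/2}\geq t_1\Bigl[\varrho^2+\Bigl(\frac12+\omega-\frac{\omega^2}2\Bigr)h^2-C_\alpha\varrho^3\Bigr].
\]
For $\omega\in[-\frac12,1]$ the coefficient of $h^2$ is at least $-\frac18$. As $|h|<\varrho$, both assertions on $H_{1/2}$ follow.
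\end{proof}

\section{Lower bound on the exponent}\label{sec:bound}

This section shows that the exponent of any profile is anomalous.

\begin{theorem}[Anomalous exponent]\label{thm:bound}
For every profile we have $\gamma\leq\frac89\Theta$, the polynomial $P$ in \eqref{P} has roots $0<r_-\leq r_+$, and
\[
b\geq\frac32+\sqrt{\frac65},\qquad \frac{3+8\sqrt{30}}{21}\leq\tau<3 .
\]
Moreover $\int e^{rz}u\de z=\infty$ for all large $r$.
\end{theorem}

The main step concerns the region ahead of the wave. We state it for sequences, so that it also applies to the approximations of Section~\ref{sec:exist}.

\begin{lemma}[The leading edge]\label{lem:edge}
Let $u_j$ be locally bounded probability densities, with cutoffs $L_j\to\infty$ (possibly $L_j=\infty$) and parameters $\gamma_j\to\gamma\leq\frac89\Theta$, $v_j\to v$. Assume that:
\begin{enumerate}
\item[(a)] $\mu_j(0)^2=\frac12$, and $\mu_j\to\mu$ uniformly on $\R$;
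\item[(b)] $R_j\leq\bar R$ on $[0,L_j-1]$, where $\bar R$ is bounded and tends to $0$ at $+\infty$;
\item[(c)] $\int u_j\cL_j\phi\leq0$ for all nonnegative $\phi\in C_c^3(\R)$ which vanish on $(-\infty,0]$.
\end{enumerate}
If $P>0$ on $[0,r]$, then
\begin{equation}\label{edge}
1-\mu(z)^2=O(e^{-rz})\qquad\text{as }z\to\infty .
\end{equation}
On the other hand, \eqref{edge} fails for some $r$. Consequently $P$ has roots $0<r_-\leq r_+$, and
\begin{equation}\label{speed}
v\geq\Bigl(\frac23+\frac43\sqrt{\frac2{15}}\Bigr)\Theta>\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\in C^3(\R)$ be nonnegative and vanish on $(-\infty,0]$, and let $0\leq Z\leq L_j-3$. We cut $\phi$ off between $Z+1$ and $Z+2$ and apply (c). We use Lemma~\ref{lem:K}(v) for $z\leq0$ and for $z\geq Z+2$, and \eqref{diff} on $[Z,Z+2]$. This gives
\begin{equation}\label{star}
\int_0^Zu_j\cL_j\phi\de z\leq C\|\phi\|_{Z+1}\bigl(1-\mu_j(Z)^2\bigr).
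\end{equation}

\medskip\noindent\textit{Step 1: decay.}
Suppose that $P\geq3\e>0$ on $[0,r]$. Choose a smooth function $\Phi$, equal to $e^{rz}$ for $z\leq0$ and constant for large $z$, whose logarithmic derivative $\omega$ decreases from $r$ to $0$ with $\frac2{15}\Theta|\omega'|\leq\e$. Let $\phi=\zeta\,\Phi(\cdot-a)$, where $\zeta$ increases smoothly from $0$ to $1$ on $[0,1]$.

For $z\geq1$ we have $\|\phi\|_z\leq C\phi(z)$, uniformly in $a$. By \eqref{diff}, \eqref{wkb}, (a) and (b), there is $z_1$, independent of $a$, such that $\cL_j\phi\geq\e\phi$ on $[z_1,L_j-1]$ for all large $j$. On $[0,z_1]$ we have $|\cL_j\phi|\leq Ce^{-ra}$. For $z_1\leq a\leq Z$, \eqref{star} therefore yields
\[
\e\bigl(\mu_j(Z)^2-\mu_j(a)^2\bigr)\leq Ce^{-ra}+C\bigl(1-\mu_j(Z)^2\bigr).
\]
Letting first $j\to\infty$ and then $Z\to\infty$, we obtain \eqref{edge}.

\medskip\noindent\textit{Step 2: the decay is not superexponential.}
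Take $\phi(z)=\sum_{n\geq4}(rz)^n/n!$ for $z\geq0$, and $\phi=0$ otherwise. Then $r^2\phi\leq r\phi'\leq\phi''$ and
\[
\phi(z+h)-\phi(z)\geq h\phi'(z)+\tfrac12\max\{h,0\}^2\phi''(z).
\]
For $\xi\geq\frac12$ we have $h\geq c\rho$ and $V\geq1$. Hence \eqref{dec} and \eqref{mom} give, for $0\leq z\leq L_j-1$,
\[
K_j\phi\geq c\phi''(z)-C(\theta_0+g)\bigl(\phi(z)+\phi'(z)\bigr),
\]
with constants independent of $r$. We integrate against $u_j(y)$ and use (a) and (b). For a fixed large $r$ we get $\cL_j\phi\geq\phi$ on $[0,L_j-1]$. By \eqref{star},
\[
\int_0^Z\phi\de(\mu^2)\leq Ce^{rZ}\bigl(1-\mu(Z)^2\bigr).
\]
If \eqref{edge} held with exponent $r+1$, the right-hand side would tend to $0$ as $Z\to\infty$. This is impossible, since $\mu^2$ is continuous and increases from $\frac12$ to $1$ on $[0,\infty)$.

\medskip\noindent\textit{Step 3: conclusion.}
We have $P(0)\geq\frac49\Theta>0$. By Steps 1 and 2, $P$ has a positive root $r$. The product of the roots is positive, so both are positive. Finally, $P(r)=0$ gives
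\[
\frac v\Theta\geq\frac23+\frac{2r}{15}+\frac4{9r}\geq\frac23+\frac43\sqrt{\frac2{15}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
After a translation, $\mu(0)^2=\frac12$. By \eqref{g}, $R$ is bounded on $[0,\infty)$ and tends to $0$ at $+\infty$. Let $0\leq\Phi\leq1$ be smooth, compactly supported, nondecreasing on $(-\infty,0]$, and equal to $1$ near $0$. Take $\phi=\Phi(\cdot/N)$ in \eqref{weak}. Lemma~\ref{lem:K}(ii) and \eqref{Theta} give
\[
\gamma\int\phi u\leq\frac43\Theta\int\mu u+\frac CN=\frac89\Theta+\frac CN .
\]
Hence $\gamma\leq\frac89\Theta$, and Lemma~\ref{lem:edge} applies to the constant sequence $u_j=u$. By \eqref{speed},
\[
b=\frac{2v}\gamma\geq\frac94\Bigl(\frac23+\frac43\sqrt{\frac2{15}}\Bigr)=\frac32+\sqrt{\frac65}.
\]
The bound on $\tau=3-2/b$ follows. The last assertion holds because \eqref{edge} fails for some $r$.
\end{proof}

\section{Existence of a profile with fast decay}\label{sec:exist}

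We now come to the main theorem of the paper.

\begin{theorem}[Existence]\label{thm:main}
There exist $\gamma,v>0$ and a profile $u$ with the following properties.
\begin{enumerate}
\item[(i)] $u$ is locally H\"older continuous with exponent $(1-\beta)/2$.
\item[(ii)] $\int e^{rz}u(z)\de z<\infty$ for all $0\leq r<r_+$.
\item[(iii)] There is $A>0$ such that $e^{-\beta a}u(z+a)\to Ae^{\beta z}$ weakly in $L^2_{\rm loc}(\R)$ as $a\to-\infty$.
\end{enumerate}
In particular, \eqref{ansatz} is a nonnegative weak solution of \eqref{edqnm}--\eqref{damping} with enstrophy $4\gamma^{-2}(T-t)^{-2}$. As $t\to T$ it converges weakly in $L^2_{\rm loc}(0,\infty)$ to $4A\gamma^{-2}k^{-\tau}$, where $2.229<\tau<3$.
\end{theorem}

We obtain $u$ as a limit of solutions to
\begin{equation}\label{trunc}
\begin{cases}
\gamma u-vu'=G-Du+\kappa\chi\quad\text{in }(-L,L),\qquad u(L)=0,\\
u\geq0,\qquad \int_{-L}^Lu=1,\qquad v=\Theta+v_1\int_0^Lu,\\
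\gamma\geq0,\qquad\kappa\geq0,\qquad\gamma\kappa=0 .
\end{cases}
\end{equation}
Here $u$ is extended by zero, $G$ and $D$ carry the cutoff $L$, and $\chi$ is the indicator function of $[-L,-L+1]$. The rule for $v$ will keep the wave near the origin. The source $\kappa\chi$ serves only to keep $\gamma$ nonnegative.

For $z<-L$ we have $Q=G\geq0$. Hence, for a Lipschitz solution and $\phi\in C^3$ with $\|\phi\|_L<\infty$, integration by parts gives
\begin{equation}\label{weakL}
\int u\,\cL\phi=v\,u(-L)\phi(-L)+\int_{-\infty}^{-L}G\phi-\kappa\int\chi\phi .
\end{equation}
From now on, constants are independent of $L$ unless we indicate otherwise.

\begin{lemma}[The truncated problem]\label{lem:trunc}
There is an absolute constant $v_1>0$ such that, for all large $L$, problem \eqref{trunc} has a Lipschitz solution. It satisfies $u(z)\geq c_L(L-z)$ on $[-L,L]$, and
\[
\gamma\leq\tfrac89\Theta,\qquad \kappa+u(-L)\leq C,\qquad \mu(0)^2\geq\tfrac12 .
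\]
\end{lemma}

\begin{proof}
For $\phi(z)=e^z$, Lemma~\ref{lem:K}(ii) gives $\int_{-\infty}^zu(y)K\phi\de y\leq C_1e^z$ with $C_1$ absolute. We set $v_1=4C_1$.

\medskip\noindent\textit{Step 1: existence.}
Let $\bar u$ be a probability density on $[-L,L]$, and compute $G$, $D$ and $v$ from $\bar u$. Since $\rho\geq e^{-2L}$, the argument for \eqref{loc} gives $G+|D|\leq C_L$ on $[-L,L]$. Moreover $G,D\in L^\infty$ depend continuously on $\bar u\in L^1$. Indeed, the points $y$ with $\mu(y)\leq\e$ contribute at most $C_L\e$ by \eqref{elem}, and elsewhere $\theta$ is a Lipschitz function of $\mu$.

For $t\in\R$, let $u_t\geq0$ solve the linear problem
\[
t_+u_t-vu_t'=G-Du_t+t_-\chi,\qquad u_t(L)=0,
\]
where $t_\pm=\max\{\pm t,0\}$. The integral of $u_t$ is continuous in $t$ and decreases from $+\infty$ to $0$, strictly as long as it is positive. So it equals $1$ for exactly one $t$, and $|t|\leq C_L$. The map $\bar u\mapsto u_t$ is continuous in $L^1$, and its range is bounded in the Lipschitz norm. Schauder's theorem gives a fixed point, which solves \eqref{trunc} with $\gamma=t_+$ and $\kappa=t_-$.

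By variation of constants, $u>0$ on $[-L,z^*)$, where $z^*$ is the right end of its support. Triads with $y$ and $z'$ slightly smaller than $z^*$ give a positive lower bound for $G$ near $z^*$. Hence $z^*=L$ and $u\geq c_L(L-z)$.

\medskip\noindent\textit{Step 2: bounds.}
If $\gamma>0$, then $\kappa=0$. In that case \eqref{weakL} with $\phi=1$, together with \eqref{K1} and \eqref{Theta}, gives $\gamma\leq\frac89\Theta$.

For $z\leq-L+1$ there are no thin triads, so $G+|D|\leq C$ there. The equation then gives $u\geq c\kappa$ and $u\geq c\,u(-L)-C$ on $[-L,-L+\frac12]$. Since $\int u=1$, both $\kappa$ and $u(-L)$ are bounded.

Finally, \eqref{weakL} with $\phi=e^z$ gives $(v-C_1)\int e^zu\leq Ce^{-L}$. If $\int_0^Lu\geq\frac12$, the left-hand side would be at least $C_1/2$. This is impossible for large $L$.
\end{proof}

In the next two lemmas $u$ is the solution given by Lemma~\ref{lem:trunc}. We write $u_I$ for the mean of $u$ over an interval $I$.

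\begin{lemma}[Regularity]\label{lem:reg}
There is an absolute constant $\alpha\geq1$ with the following property. If $a\leq L-1$ and $\mu(a)^2\geq\eta>0$, then
\begin{equation}\label{reg1}
\int\min\{e^{\alpha(z-a)},e^{a-z}\}\,u(z)^2\de z\leq C_\eta,\qquad R(a)\leq C_\eta M(a)^{1/2}.
\end{equation}
Moreover, for every interval $I\subset[a-1,a+1]$,
\begin{equation}\label{reg2}
\mu\bigl(a+\ln(\varrho_0|I|/6)\bigr)^2\int_I|u-u_I|^2\leq C_\eta|I|^2M(a).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\alpha\geq1$ such that $\Theta\alpha/2\geq C_0+2$. Let $\ell$ be a large number, to be chosen, and set $\mu_\ell(z)=\mu(z-\ell)$. Define $W$ by $W(a)=1$ and
\[
W'/W=\alpha\quad\text{for }z<a+\ell,\qquad W'/W=-1\quad\text{for }z>a+\ell .
\]
Let
\[
\cE=\iiint_{\{\varrho<\varrho_0,\ |h|<\varrho/2,\ z,z'\leq L\}}u(y)\,\overline W\,\frac{(u(z)-u(z'))^2}{\varrho^3}\de y\de z\de z' .
\]

\medskip\noindent\textit{Step 1: the $L^2$ inequality.}
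We multiply \eqref{trunc} by $Wu$ and use \eqref{loc} and Lemma~\ref{lem:pair}. The error term $\varrho^2f_1f_2$ in \eqref{H} is treated in two ways. Where $\varrho\geq e^{-\ell-1}$, we integrate $f_2$ using $\int u=1$. Where $\varrho<e^{-\ell-1}$, we have $y<\min\{z,z'\}-\ell$, and we use $2f_1f_2\leq f_1^2+f_2^2$. In both cases the integral over $y$ is bounded by \eqref{elem}. The term with $\gamma$ and the boundary term at $-L$ are nonnegative and can be dropped. We obtain
\begin{equation}\label{L2}
\frac v2\int W'u^2+c\,\cE\leq\int(C_0+C\mu_\ell)Wu^2+Ce^\ell\int Wu ,
\end{equation}
with $c$ and $C$ independent of $\ell$.

\medskip\noindent\textit{Step 2: coercivity.}
Divide $(-\infty,L]$ into intervals $J$ of length $e^{-\ell}$, and let $z_J$ be the right endpoint of $J$. For $y<z_J-\ell$ put $\e=e^{y-z_J}/2$. By Lemma~\ref{lem:poinc}, and with the notation introduced there,
\[
\int_Ju^2\leq Ce^{-2\ell}\cD_\e(J)+e^\ell\int_Ju .
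\]
For $z,z'\in J$ we have $2\e\leq\varrho\leq6\e$, and $6\e<\varrho_0$ if $\ell$ is large. We multiply by $u(y)W(z_J)$, integrate in $y$ and sum over $J$. This gives
\[
\int\mu_\ell^2Wu^2\leq Ce^{-2\ell}\cE+Ce^\ell\int Wu .
\]
Combining this with \eqref{L2}, we get
\[
\frac c2\cE+\int\Bigl(\frac{vW'}{2W}-C_0-C\mu_\ell+c'e^{2\ell}\mu_\ell^2\Bigr)Wu^2\leq Ce^{3\ell}\int Wu .
\]
For $z<a+\ell$ the bracket is at least $2-Ce^{-2\ell}$. For $z>a+\ell$ it is at least $c'e^{2\ell}\eta-C$. We fix $\ell=\ell(\eta)$ so that both bounds exceed $1$. Then
\begin{equation}\label{L2b}
\cE+\int Wu^2\leq C_\eta M(a).
\end{equation}
This implies the first inequality in \eqref{reg1}.

\medskip\noindent\textit{Step 3: local bounds.}
Let now $J=[a-1,a+1]$ and $\rho=e^{y-a}$. By \eqref{L2b},
\begin{equation}\label{L2c}
\int_{\{\rho\leq\varrho_0/3\}}u(y)\,\cD_{\rho/6}(J)\de y\leq C_\eta M(a).
\end{equation}
Restricting to $\rho\leq\varrho_0|I|/6$ and applying Lemma~\ref{lem:poinc} on $I$, we obtain \eqref{reg2}.

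For $\rho\leq\varrho_0/3$, \eqref{g} and the second inequality of Lemma~\ref{lem:poinc} give
\[
g(y,a)\leq C_\eta\bigl(M(a)+\cD_{\rho/6}(J)^{1/2}\bigr).
\]
For $\varrho_0/3<\rho\leq1$ we have $g\leq C_\eta\rho$. The bound on $R(a)$ now follows from \eqref{L2c} and the Cauchy--Schwarz inequality.
\end{proof}

Next we show that $u$ neither spreads out nor splits into distant pieces. Define $z_\eta$ by $\mu(z_\eta)^2=\eta$.

\begin{lemma}[Tightness]\label{lem:tight}
For each $\eta\in(0,\frac12]$ there are $\sigma>0$ and $C_\eta$ such that, for all large $L$,
\[
1-\mu(z)^2\leq C_\eta e^{-\sigma(z-z_\eta)/2}\qquad\text{for all }z\in\R .
\]
\end{lemma}

\begin{proof}
We will choose a small $\delta$ and then a large $N$, both depending only on $\eta$. Since $\int M=2$ and $|M'|\leq M$, there is a point $a_0$ such that
\[
z_\eta+N\leq a_0\leq z_\eta+C(\delta,N),\qquad M\leq\delta\quad\text{on }[a_0,a_0+N].
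\]
As $z_\eta\leq0$, we have $a_0+N\leq L-1$ for large $L$.

\medskip\noindent\textit{Step 1: a bound on $\gamma$.}
We claim that $\gamma\leq\Theta\mu(a_0)$ if $N$ is large. We may assume $\gamma>0$, so that $\kappa=0$. Let $\phi$ decrease from $1$ to $0$ on $[a_0-N,a_0]$, with $\|\phi'\|_{C^1}\leq C/N$. By \eqref{weakL}, Lemma~\ref{lem:K}(ii) and \eqref{reg1},
\[
\gamma\int\phi u\leq\frac43\Theta\int\phi\mu u+\frac{C_\eta}N .
\]
Moreover
\[
\int\phi\mu u=\frac23\int|\phi'|\mu^3\leq\frac23\mu(a_0)\int\phi u,\qquad \int\phi u\geq\eta .
\]
Hence $\gamma\leq\frac89\Theta\mu(a_0)+C_\eta/N$. The claim follows, since $\mu(a_0)\geq\sqrt\eta$.

\medskip\noindent\textit{Step 2: a test function.}
Let $\e=\Theta\sqrt\eta/12$. For $z\geq a_0$ and $r\in[-2,0]$, Step 1 and $v\geq\Theta$ give
\[
\Theta\mu(z)\Lambda(r)-\gamma-vr\geq\Theta\mu(z)\bigl(\Lambda(r)-1-r\bigr)\geq4\e .
\]
Choose $\sigma=\sigma(\eta)\in(0,1)$ so that the left-hand side is at least $3\e$ for $r\in[-2,\sigma]$. Let $\Phi(0)=1$, and let $\omega=\Phi'/\Phi$ be smooth and nonincreasing, with
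\[
\omega=\sigma\ \text{ on }(-\infty,0],\qquad \omega=-2\ \text{ on }[\ell,\infty),\qquad \tfrac2{15}\Theta|\omega'|\leq\e ,
\]
for a suitable $\ell=\ell(\eta)$. For $a\geq a_0$ set $\phi=\zeta\,\Phi(\cdot-a)$, where $\zeta$ increases smoothly from $0$ to $1$ on $[a_0-1,a_0]$.

We first show that, for $\ell_1=\ell_1(\eta)$ large enough,
\begin{equation}\label{far}
\cL\phi\geq\e\phi\qquad\text{on }[a+\ell_1,L].
\end{equation}
This uses the conservation of energy and requires no smallness of $u$. The function $\psi=e^{2z}\phi$ is nondecreasing, and it is constant on $[a+\ell,\infty)$. By \eqref{K},
\[
e^{2z}\rho^2K\phi=\int\theta\,\frac Vs\bigl(\psi(z+h)-\psi(z)\bigr)\de m+\bigl(\psi(z)-\psi(y)\bigr)\int\theta\widetilde B\de m .
\]
Let $z\geq a+\ell_1$. The first integrand vanishes unless $1-\xi^2\leq s\leq e^{-2(\ell_1-\ell)}$, and then $\rho\geq\frac12$. Its contribution to $K\phi$ is therefore at least $-C\theta_0e^{-2(\ell_1-\ell)}\phi(z)$.

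The second term vanishes unless $\rho\leq e^{-(\ell_1-\ell)}$. In that case $\int\widetilde B\de m=\frac8{15}\rho^2+O(\rho^3)>0$. Both $\theta$ and $\widetilde B$ are nonincreasing in $\xi$, so $\int\theta\widetilde B\de m\geq0$ by Chebyshev's integral inequality. We conclude that
\[
\cL\phi\geq\bigl(2v-\gamma-Ce^{-2(\ell_1-\ell)}\bigr)\phi .
\]
Since $2v-\gamma\geq\Theta$, this proves \eqref{far}.

On $[a_0,a+\ell_1]$ we have $\|\phi\|_z\leq C_\eta\phi(z)$. By \eqref{diff}, \eqref{wkb} and \eqref{reg1}, we can fix $\delta=\delta(\eta)$ such that $\cL\phi\geq\e\phi$ on this interval as well, provided that
\begin{equation}\label{boot}
a+\ell_1\leq L-1\qquad\text{and}\qquad M\leq\delta\quad\text{on }[a_0,a+\ell_1].
\end{equation}

\medskip\noindent\textit{Step 3: continuation.}
Assume \eqref{boot}. By \eqref{weakL} we have $\int u\cL\phi\leq0$. For $z\leq a_0-1$ we have $\cL\phi\geq0$, by Lemma~\ref{lem:K}(v). On $[a_0-1,a_0]$ we have $|\cL\phi|\leq C_\eta e^{-\sigma(a-a_0)}$. Since $\Phi(z)\geq e^{-2|z|}$, it follows that
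\[
\int_{a_0}^Le^{-2|z-a|}u(z)\de z\leq C_\eta e^{-\sigma(a-a_0)} .
\]
By the Cauchy--Schwarz inequality, $M(a)\leq C_\eta e^{-\sigma(a-a_0)/2}$. Since $|M'|\leq M$, the point $z=a+\ell_1$ satisfies
\begin{equation}\label{Mdec}
M(z)\leq C'_\eta e^{-\sigma(z-a_0)/2},
\end{equation}
with $C'_\eta$ independent of $N$. We now choose $N>\ell_1$ so large that Step 1 applies and $C'_\eta e^{-\sigma N/2}<\delta$. Then \eqref{boot} holds for $a+\ell_1=a_0+N$. By \eqref{Mdec} and continuity, it persists up to $a+\ell_1=L-1$. Thus \eqref{Mdec} holds on $[a_0+N,L-1]$, and the lemma follows from $\int_z^{z+1}u\leq eM(z)$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:comp}
There is a sequence $L_j\to\infty$ whose solutions $u_j$ form a tight family and converge weakly in $L^2_{\rm loc}(\R)$ to a probability density $u$. Moreover $\mu_j\to\mu$ uniformly, $\gamma_j\to\gamma\in[0,\frac89\Theta]$ and $v_j\to v>\Theta$.
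\end{lemma}

\begin{proof}
Take any sequence $L_j\to\infty$, and let $m_j\leq0$ be the median of $u_j$. By Lemma~\ref{lem:tight}, the translates $u_j(\cdot+m_j)$ are tight. By \eqref{reg1}, they are bounded in $L^2_{\rm loc}$. Along a subsequence their distribution functions converge uniformly, and $\gamma_j$, $v_j$ converge.

The translates satisfy the assumptions of Lemma~\ref{lem:edge}: (b) follows from \eqref{reg1} and tightness, and (c) from \eqref{weakL}. Hence $v>\Theta$. The rule for $v$ in \eqref{trunc} now shows that $\int_0^{L_j}u_j$ stays away from $0$. By tightness of the translates, $m_j$ is bounded. The assertions therefore hold without translation, along a further subsequence.
\end{proof}

At this stage we know only that $\beta=\gamma/v\in[0,\frac89]$. The next lemma excludes $\beta=0$.

\begin{lemma}[The wake]\label{lem:wake}
The limit in Lemma~\ref{lem:comp} has $\beta>0$, and for all $a\leq0$
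\begin{equation}\label{wake}
\mu(a)^2\geq ce^{\beta a},\qquad \int_{a-1}^au^2\leq Ce^{2\beta a}.
\end{equation}
\end{lemma}

\begin{proof}
We work with $u_j$ and $\beta_j=\gamma_j/v_j\leq\frac89$, and omit the index until we pass to the limit. By tightness, $\mu(z)$ and $\bar D(z)$ tend to $0$ as $z\to-\infty$, uniformly in $j$. Below, $-L+1<a<a_1$, where $a_1<0$ will be fixed independently of $j$ and $a$.

\medskip\noindent\textit{Step 1: the lower bound.}
Multiplying \eqref{trunc} by $Wu^{-1/2}$ we obtain
\[
\int\bigl((\gamma+\bar D)W+2vW'\bigr)\sqrt u+2vW(-L)\sqrt{u(-L)}\geq\int_{-L}^L\frac{W(Q_{\rm thin}+G_0)}{\sqrt u}.
\]
We choose $W(a_1)=1$ and
\[
\frac{W'}W=\begin{cases}
1&\text{for }z<a,\\
-(\gamma+\bar D)/(2v)&\text{for }a<z<a_1,\\
-1/2&\text{for }a_1<z<a_1+1,\\
-4&\text{for }z>a_1+1 .
\end{cases}
\]
If $a_1$ is negative enough, then $W'/W\in[-\frac12,1]$ on $(-\infty,a_1+1)$. By Lemma~\ref{lem:pair}, $H_{1/2}$ can then be negative only if $z,z'>a_1$. So the thin triads contribute at least $-C\int_{a_1}^L\mu W\sqrt u$. Since $v-\gamma\geq\Theta/9$, we find
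\begin{equation}\label{low}
C\int_{-L}^aW\sqrt u+CW(-L)\geq\int_{a_1}^LW\Bigl[\frac{G_0}{\sqrt u}+\Bigl(\frac\Theta9-\bar D-C\mu\Bigr)\sqrt u\Bigr].
\end{equation}
Fix $\bar z$ such that, on $(-\infty,\bar z]$, we have $\bar D+C\mu\leq\Theta/18$ and \eqref{back} holds. There the square bracket is at least $c\sqrt{G_0}\geq ce^{7z/2}$. For $a_1<\bar z-1$, the right-hand side of \eqref{low} is therefore at least
\[
ce^{7a_1/2}-Ce^{4(a_1-\bar z)} .
\]
We fix $a_1$ so that this number is positive.

The left-hand side of \eqref{low} is at most $CW(a)(\mu(a)+e^{-L-a})$. Also $W(a)\leq Ce^{-\beta a/2}$, because $\int\bar D\leq C_0$. Letting $j\to\infty$ gives the first inequality in \eqref{wake} for $a<a_1$, and then for all $a\leq0$ by monotonicity. Since $\mu(a)\to0$ as $a\to-\infty$, we must have $\beta>0$.

\medskip\noindent\textit{Step 2: the upper bound.}
We now multiply \eqref{trunc} by $Wu$, where $|W'|\leq2W$. We use Lemma~\ref{lem:pair}, \eqref{loc}, and the inequalities
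\[
2u(z)u(z')\leq u(z)^2+u(z')^2,\qquad \mu(z')\leq\mu(z)+Ce^{|z-z'|}\bar D(z).
\]
This gives
\[
\int\Bigl(\gamma W+\frac v2W'\Bigr)u^2\leq\int\e(z)Wu^2+CW(-L),\qquad \e:=C(\mu+\bar D).
\]
Fix a new $a_1$ such that $\e\leq\Theta/2$ on $(-\infty,a_1]$. Take $W(a_1)=1$ and
\[
\frac{W'}W=\begin{cases}
2&\text{for }z<a,\\
-2\beta+2\e/v&\text{for }a<z<a_1,\\
-2&\text{for }z>a_1 .
\end{cases}
\]
By \eqref{reg1}, $\int_{a_1}^LWu^2\leq C$. Hence $W(a)\int_{a-1}^au^2\leq C+CW(-L)$. In the limit $j\to\infty$ this becomes
\[
\int_{a-1}^au^2\leq C\exp\Bigl(2\beta a+C\int_a^0\mu\Bigr).
\]
Since $\beta>0$ and $\mu(-\infty)=0$, the right-hand side is $O(e^{\beta a})$. So $\mu$ decays exponentially at $-\infty$ and is integrable there. The same inequality now gives the second bound in \eqref{wake}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u,\gamma,v$ be given by Lemma~\ref{lem:comp}. By Lemma~\ref{lem:wake}, $\gamma>0$ and $\mu>0$ on $\R$.

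\medskip\noindent\textit{Step 1: continuity.}
By weak lower semicontinuity, \eqref{reg2} passes to the limit. Together with \eqref{wake} it gives
\[
\int_I|u-u_I|^2\leq CM(a)|I|^{2-\beta}\qquad\text{for all intervals }I\subset[a-1,a+1],
\]
with $C$ uniform for $a$ bounded below. We compare the means of $u$ over nested dyadic intervals, as in Campanato's criterion. This shows that $u$ has a H\"older continuous representative with exponent $(1-\beta)/2$, and that $u(a)\leq CM(a)^{1/2}$. Thus (i) holds, and $u(z)\to0$ as $z\to+\infty$.

\medskip\noindent\textit{Step 2: the equation.}
By a partition of unity, it suffices to prove \eqref{weak} for $\phi$ supported in some interval $[a-1,a+1]$. For large $j$, \eqref{weakL} reads $\int u_j\cL_j\phi=0$.

The functions $u_j^*$ are bounded in $L^2_{\rm loc}$, by the Hardy--Littlewood maximal theorem. So by Lemma~\ref{lem:K}(iv) and tightness, the part of $\iint u_j(y)u_j(z)K_j\phi$ outside $[-Y,Y]^2$ tends to $0$ as $Y\to\infty$, uniformly for large $j$. On $[-Y,Y]^2\cap\{y<z\}$, the kernels $K_j\phi$ converge uniformly to the bounded function $K\phi$, and $u_j\otimes u_j$ converges weakly in $L^2$. This proves \eqref{weak}. Hence $u$ is a profile, and Theorem~\ref{thm:bound} applies to it.

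\medskip\noindent\textit{Step 3: fast decay.}
If $r_-=r_+$, then (ii) follows from \eqref{edge}. Otherwise let $r\in(r_-,r_+)$, so that $P(r)=-2\e<0$, and let $\phi=e^{rz}$. By Lemma~\ref{lem:K}(iii) and tightness, there is $z_1$ such that $\cL_j\phi\leq-\e\phi$ on $[z_1,L_j]$ for all large $j$. By Lemma~\ref{lem:K}(ii), $\cL_j\phi\leq C_r\phi$ everywhere. Then \eqref{weakL} gives
\[
\e\int_{z_1}^{L_j}e^{rz}u_j\leq C_re^{rz_1}+C .
\]
Letting $j\to\infty$ we obtain (ii).

\medskip\noindent\textit{Step 4: the spectrum at the blow-up time.}
Let $\Phi$ be smooth and supported in $[-1,1]$, and set $F(a)=\int\Phi(z-a)u(z)\de z$. By \eqref{weak}, Lemma~\ref{lem:K}(iv) and the maximal theorem,
\[
|\gamma F(a)-vF'(a)|\leq C\int_{a-2}^\infty e^{a-z}\mu u\de z+\frac C{\mu(a-2)}\int_{a-3}^{a+3}u^2 .
\]
Fix $\beta'$ with $\beta<\beta'<\min\{1,3\beta/2\}$. By \eqref{wake}, the right-hand side is $O(e^{\beta'a})$ as $a\to-\infty$. Hence $e^{-\beta a}F(a)$ has a finite limit.

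The functions $e^{-\beta a}u(\cdot+a)$ are bounded in $L^2_{\rm loc}$ as $a\to-\infty$, again by \eqref{wake}. They therefore converge weakly to a function $u_\infty$. This function satisfies $u_\infty(\cdot+t)=e^{\beta t}u_\infty$ for all $t$, so $u_\infty=Ae^{\beta z}$. The upper bound in \eqref{wake} allows us to conclude that $e^{-\beta a}\mu(a)^2\to A/\beta$. The lower bound then gives $A>0$, which proves (iii).

The last assertion of the theorem follows by taking $a=b\ln(T-t)$ in (iii), since then $e^{-\beta a}=(T-t)^{-2}$.
\end{proof}

\appendix
\section{A nonlocal Poincar\'e inequality}

For a bounded interval $J$, a function $u\in L^2(J)$ and $\e>0$, we set
\[
\cD_\e(J)=\frac1{\e^3}\iint_{\{z,z'\in J,\ |z-z'|<\e\}}\bigl(u(z)-u(z')\bigr)^2\de z\de z' .
\]
The following inequalities are standard; we include the short proof.

\begin{lemma}[Poincar\'e inequality]\label{lem:poinc}
Let $\e\leq|J|$, and let $I\subset J$ be an interval with $|I|\geq\e$. Then
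\[
\int_J|u-u_J|^2\leq C|J|^2\cD_\e(J),\qquad |u_I-u_J|^2\leq C|J|\,\cD_\e(J),
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Divide $J$ into $n$ equal intervals of length between $\e/4$ and $\e/2$. Let $u_1,\dots,u_n$ be the means of $u$ on these intervals, and let $\tilde u$ be the corresponding step function. Two points in the same interval or in adjacent intervals are at distance at most $\e$. Jensen's inequality therefore gives
\[
\int_J|u-\tilde u|^2\leq C\e^2\cD_\e(J),\qquad \sum_{i=1}^{n-1}|u_{i+1}-u_i|^2\leq C\e\,\cD_\e(J).
\]
Since $n\leq4|J|/\e$, the second bound and the Cauchy--Schwarz inequality yield
\[
(\max\tilde u-\min\tilde u)^2\leq C|J|\,\cD_\e(J).
\]
The first bound gives $|u_I-\tilde u_I|^2\leq C\e\,\cD_\e(J)$. As $u_J=\tilde u_J$, both inequalities follow from the triangle inequality.
\end{proof}

\end{document}
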